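\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{\dim_H}
\newcommand{\VWA}{\operatorname{VWA}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cq}{\mathcal Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bp}{\mathbf p}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\bta}{{\bm\theta}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}

\begin{document}

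\title[A short proof of a Jarn\'ik-type theorem]{A short proof of the Jarn\'ik-type theorem of He and Liao}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^d$ be a compact set carrying an Ahlfors regular measure with the local counting property. He and Liao [arXiv:2602.01307] bounded from above and below the Hausdorff dimension of the set of $(\psi,\bta)$-well approximable points of $K$, and proved a Hausdorff measure statement for $\bta=\bzero$. Their lower bounds depend on a mass transference principle and on the theory of sets with large intersections. We give a short self-contained proof of the whole theorem. In place of those tools we apply Baire's theorem once, and no Cantor subset or limit measure is constructed. The proof also yields:
\begin{enumerate}
\item a strictly larger lower bound for the dimension in the general case;
\item infinite Hausdorff measure at this larger exponent, for every $\bta$.
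\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge1$. Distances in $\R^d$ are measured in the supremum norm $|\cdot|$, balls are open, and $\|\bx\|:=\min_{\bp\in\Z^d}|\bx-\bp|$. Given a monotonic function $\psi:\N\to\R_+$ and a vector $\bta\in\R^d$, put
\[
W_d(\psi,\bta):=\{\bx\in\R^d:\|q\bx-\bta\|<\psi(q)\text{ for infinitely many }q\in\N\}
\]
and\footnote{The corresponding displays in \cite{HL} have $q\in\Z$ and the denominator $q$. We use $q\in\N$ and $\log q$, as do the proofs in that paper.}
\[
\tau(\psi):=\liminf_{q\to\infty}\frac{-\log\psi(q)}{\log q}.
\]
For the power function $\psi_\tau(q):=q^{-\tau}$, the size of this set is classical.

\medskip
\noindent\textbf{Jarn\'ik's theorem} (\cite{Jarnik}). \emph{If $\tau>1/d$, then $W_d(\psi_\tau,\bzero)$ has Hausdorff dimension $\frac{d+1}{1+\tau}$, and its Hausdorff measure in that dimension is infinite.}
\medskip

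A question of Mahler \cite{Mahler} led to the study of $K\cap W_d(\psi,\bta)$ for fractal sets $K$. When $K$ is the middle-third Cantor set, Bugeaud and Durand \cite{BD} conjectured a formula for the dimension, according to which the codimensions of $K$ and $W_1(\psi_\tau,0)$ add up if $\tau$ is near $1$. Yu \cite{Yu} confirmed this behaviour for thick missing digits sets. Chen \cite{Chen} treated self-similar subsets of $\R$ with the open set condition. For $\tau$ near $1$, that work gives the predicted upper bound, and a lower bound which tends to $\hdim K$ as $\tau\downarrow1$. He and Liao \cite{HL} then isolated a counting hypothesis under which bounds of this kind hold for all $d$ and $\bta$. Their theorem is the subject of this paper.

We write $A\ll B$ if $A\le CB$ for a constant $C>0$, and $A\asymp B$ if $A\ll B\ll A$. The diameter of a set $E$ is denoted by $|E|$ and its open $r$-neighbourhood by $E^{(r)}$. From now on, $K\subset\R^d$ is compact and $\mu$ is a non-atomic Borel probability measure on $K$ which is \emph{$\delta$-Ahlfors regular}:
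\[
\mu\big(B(\bx,r)\big)\asymp r^\delta\qquad(\bx\in K,\ 0<r\le 1).
\]
It follows that $0<\delta=\hdim K\le d$, and that $\mu(B(\bx,r))\ll r^\delta$ for all $\bx\in\R^d$ and $r>0$. Consider the open sets
\[
A_Q(\eta,\bta):=\bigcup_{Q\le q<2Q}\{\bx\in\R^d:\|q\bx-\bta\|<\eta\}.
\]

\begin{definition}[{\cite[Definition 1.1]{HL}}]
For $\alpha>1/d$ and $\beta>0$, the measure $\mu$ has the \emph{$(\alpha,\beta,\bta)$-local counting property} if
\begin{equation}\label{eq:count}
\mu\big(B\cap A_Q(\eta,\bta)\big)\asymp\mu(B)\,Q\eta^d
\end{equation}
uniformly over large $Q$, over $\eta\in[Q^{-\alpha},Q^{-1/d}]$, and over balls $B$ centred in $K$ with $|B|\ge Q^{-\beta}$.
\end{definition}

For $\tau>1/d$ we abbreviate
\begin{gather*}
a_\tau:=d\tau-1,\qquad b_\tau:=(\tau-1/d)(2d-\delta-1),\\
s_\tau:=\delta+\frac{d+1}{1+\tau}-d=\delta-\frac{a_\tau}{1+\tau}.
\end{gather*}
Thus $a_\tau>0$, $b_\tau\ge0$ and $s_\tau<\delta$.

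\medskip
\noindent\textbf{Theorem HL} (\cite[Theorem 1.2]{HL}). \emph{Assume that $\mu$ has the $(\alpha,\beta,\bta)$-local counting property, where $0<\beta<1$ and $1/d<\alpha<\frac{1+\delta-\beta\delta}{d-\delta}$, and let $\psi$ be monotonic. If $\tau:=\tau(\psi)$ lies in $(1/d,\alpha)$, then
\begin{equation}\label{eq:HL1}
\min\Big\{\delta-\frac{a_\tau s_\tau}{\beta\delta},\ s_\tau\Big\}\le\hdim\big(K\cap W_d(\psi,\bta)\big)\le s_\tau.
\end{equation}
If $\bta=\bzero$ and $\delta>d-1$, and if $\psi(q)\ge cq^{-\tau}$ infinitely often for some $c>0$ and $1/d<\tau<\min\{\alpha,\frac{\delta+2-d}{2d-\delta-1}\}$, then
\begin{equation}\label{eq:HL2}
\cH^s\big(K\cap W_d(\psi,\bzero)\big)=\infty\quad\text{for}\quad s=\min\Big\{\delta-\frac{b_\tau s_\tau}{\beta\delta},\ s_\tau\Big\}.
\end{equation}}

To obtain the lower bounds, He and Liao estimate the Hausdorff content of $A_Q(\eta,\bta)$ inside each ball of $K$. The passage to the $\limsup$ set is then supplied by results of He \cite[Theorem 2.4 and Corollary 2.6]{He}, which extend the mass transference principle of Beresnevich and Velani \cite{BV} and Falconer's theory of large intersections \cite{Falconer}. In a sequel \cite{HL2}, they show that the upper bound $s_\tau$ is attained for strongly irreducible self-similar sets with the open set condition, when $\bta=\bzero$ and $\tau$ is near $1/d$. The counting there is stronger, and the same transference theorem is invoked.

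We show that this passage can be made directly in a few lines. The resulting proof quotes nothing beyond elementary measure theory and Baire's theorem, and it gives somewhat more than Theorem HL. For $u\ge0$, let
\[
h(u):=\frac{\beta\delta^2}{\beta\delta+u}=\delta-\frac{\delta u}{\beta\delta+u}.
\]

\begin{theorem}\label{t:main}
Assume that $\mu$ has the $(\alpha,\beta,\bta)$-local counting property for some $\alpha>1/d$ and $\beta>0$. Let $\psi$ be monotonic and let $1/d<\tau<\alpha$. If $\tau(\psi)=\tau$, then
\begin{equation}\label{eq:dim}
h(a_\tau)\le\hdim\big(K\cap W_d(\psi,\bta)\big)\le s_\tau.
\end{equation}
If, for some $c>0$, one has $\psi(q)\ge cq^{-\tau}$ infinitely often, then
\begin{equation}\label{eq:general}
\cH^{h(a_\tau)}\big(K\cap W_d(\psi,\bta)\big)=\infty,
\end{equation}
and if in addition $\bta=\bzero$ and $s_\tau>d-1$, then
\begin{equation}\label{eq:homogeneous}
\cH^{s}\big(K\cap W_d(\psi,\bzero)\big)=\infty\quad\text{for}\quad s=\min\{h(b_\tau),\,s_\tau\}.
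\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{t:main} contains Theorem HL. Indeed, $s_\tau>d-1$ is equivalent to $\tau(2d-\delta-1)<\delta+2-d$. Moreover, $h(u)$ is the fixed point of the non-increasing map $t\mapsto\delta-ut/(\beta\delta)$, so that
\begin{equation}\label{eq:compare}
\min\Big\{\delta-\frac{us_\tau}{\beta\delta},\ s_\tau\Big\}\le h(u).
\end{equation}
With $u=a_\tau$, this shows that \eqref{eq:dim} implies \eqref{eq:HL1}. With $u=b_\tau$, it shows that \eqref{eq:homogeneous} implies \eqref{eq:HL2}, because $\cH^s$ is non-increasing in $s$.

Inequality \eqref{eq:compare} is strict when $u>0$ and $h(u)\ne s_\tau$. The condition $\tau(d-\delta)<1+\delta-\beta\delta$, which holds in Theorem HL, says exactly that $h(a_\tau)<s_\tau$. Hence the lower bound in \eqref{eq:dim} always exceeds the one in \eqref{eq:HL1}.
\end{remark}

\begin{remark}
The main simplification is the proof of Proposition \ref{p:baire}. Its statement is of a familiar kind. Criteria for a $\limsup$ set to be large, phrased in terms of measures on the approximating sets, were given by Persson and Reeve \cite{PR}, Persson \cite{Persson}, and Hussain and Simmons \cite{HS}. Criteria phrased in terms of Hausdorff content were given by Eriksson-Bique \cite{EB} and He \cite{He}. Their proofs use large intersection classes, a measure built on a tree of balls, or iterated covering arguments. The use of Baire's theorem to make a $\limsup$ set meet a given compact set is also known, for instance from the work of Khoshnevisan, Peres and Xiao \cite{KPX} on random fractals. The step that we have not seen elsewhere is to take for this compact set the support of the part of $\mu$ missed by a given cover.
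\end{remark}

\begin{remark}
Three ideas are retained from \cite{HL}: the covering argument for the upper bound (compare also \cite{Chen}), the use of normalized restrictions of $\mu$ to the sets $A_Q(\eta,\bta)$, and the use of hyperplanes when $\bta=\bzero$. The last rests on the simplex lemma of Davenport and Schmidt (see \cite[Lemma 4]{KTV}) and on the decay of $\mu$ near hyperplanes \cite[Proposition 6.3]{KW}. We prove what we need of both.
\end{remark}

The applications to self-similar sets and missing digits sets in \cite[Theorems 1.4 and 1.5]{HL} are obtained there by verifying \eqref{eq:count} and applying the next corollary. Write $\VWA_d(\bta):=\bigcup_{\tau>1/d}W_d(\psi_\tau,\bta)$.

\begin{corollary}[{cf.\ \cite[Corollary 1.3]{HL}}]\label{c:main}
Assume that $\mu$ has the $(\alpha,\beta,\bta)$-local counting property for some $\alpha>1/d$ and $\beta>0$.
\begin{enumerate}[\upshape(1)]
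\item The set $K\cap\VWA_d(\bta)$ has Hausdorff dimension $\delta$.
\item Let $d=1$, $\theta=0$, $\delta\ge1-\beta/2$ and $1<\tau<\alpha$. Then the points $x\in K$ with $\sup\{t:x\in W_1(\psi_t,0)\}=\tau$ form a set of infinite $\cH^{s_\tau}$-measure.
\end{enumerate}
\end{corollary}

\subsection*{Organization of the paper}
Section \ref{s:baire} contains the Baire category argument. The upper bound in Theorem \ref{t:main} is proved in Section \ref{s:upper} and the lower bounds in Section \ref{s:lower}. Corollary \ref{c:main} is deduced in Section \ref{s:corollary}.

\section{Hausdorff measure and Baire category}\label{s:baire}

Recall that $\cH^s(E)$ is the limit as $r\to0$ of the infimum of $\sum_i|B_i|^s$ over countable covers of $E$ by balls of diameter at most $r$. If $E\subset K$, requiring the centres to lie in $K$ changes this quantity by a bounded factor only.

\begin{proposition}\label{p:baire}
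Let $0<s<\delta$. For $n\ge1$, let $E_n\subset\R^d$ be open and let $\nu_n$ be a positive multiple of $\mu|_{E_n}$. Suppose that there are constants $c_1,c_2>0$ such that
\begin{enumerate}[\upshape(i)]
\item $\liminf_{n\to\infty}\nu_n(V)\ge c_1\mu(V)$ for every open set $V\subset\R^d$;
\item $\nu_n(B(\bx,r))\le c_2r^s$ for all $n\ge1$, $\bx\in K$ and $0<r\le1$.
\end{enumerate}
Then $\cH^s(K\cap\limsup_{n\to\infty}E_n)=\infty$.
\end{proposition}

\begin{proof}
Suppose that $W:=K\cap\limsup E_n$ has finite $\cH^s$-measure. Then there is $M<\infty$ such that, for every $r_0\in(0,1/2]$, we can cover $W$ by balls $B_i=B(\bx_i,r_i)$ with $\bx_i\in K$, $r_i\le r_0$ and $\sum_ir_i^s\le M$. Since $\sum_i\mu(\overline{B_i})\ll Mr_0^{\delta-s}$, we may fix such a cover for which
\[
G:=K\setminus\bigcup_i\overline{B_i}
\]
has positive $\mu$-measure. Let $F$ be the support of $\mu|_G$. It is a non-empty compact subset of $K$. It misses each open ball $B_i$, and so $F\cap W=\varnothing$. Also $\mu(G\setminus F)=0$, and therefore $\nu_n(G\setminus F)=0$ for all $n$.

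Let $V$ be an open set meeting $F$, so that $\mu(V\cap G)>0$. For each $k$, the set $V_k:=V\setminus\bigcup_{i\le k}\overline{B_i}$ is open and contains $V\cap G$, and
\[
\nu_n(V\cap F)\ge\nu_n(V\cap G)\ge\nu_n(V_k)-\sum_{i>k}\nu_n(\overline{B_i}).
\]
Applying (i) to $V_k$ and (ii) to the balls $B(\bx_i,2r_i)$, we get
\[
\liminf_{n\to\infty}\nu_n(V\cap F)\ge c_1\mu(V\cap G)-c_2\sum_{i>k}(2r_i)^s.
\]
The right side is positive when $k$ is large. Hence $E_n$ meets $V\cap F$ for all large $n$.

Consequently, for every $N$, the set $F\cap\bigcup_{n\ge N}E_n$ is open and dense in $F$. By Baire's theorem these sets have a common point. That point lies in $F\cap W$, a contradiction.
\end{proof}

We also record the usual volume bound for covering numbers.

\begin{lemma}\label{l:cover}
If $E\subset K$ and $0<r\le1$, then $E$ is covered by $\ll r^{-\delta}\mu(E^{(r)})$ balls of radius $r$ centred in $E$.
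\end{lemma}

\begin{proof}
Take a maximal subset of $E$ with mutual distances at least $r$. The balls of radius $r$ about its points cover $E$. Those of radius $r/2$ are disjoint, lie in $E^{(r)}$, and each has measure $\gg r^\delta$.
\end{proof}

\section{Proof of Theorem \ref{t:main}: the upper bound}\label{s:upper}

Suppose that $1/d<\tau(\psi)<\alpha$, and fix $t$ with $1/d<t<\tau(\psi)$. Then $\psi(q)\le q^{-t}$ for large $q$, so each point of $K\cap W_d(\psi,\bta)$ belongs to $K\cap A_Q(Q^{-t},\bta)$ for infinitely many $Q$ of the form $2^m$.

Put $r=Q^{-1-t}$. By the triangle inequality, the $r$-neighbourhood of $A_Q(Q^{-t},\bta)$ lies in $A_Q(3Q^{-t},\bta)$. For large $Q$ the latter set has measure $\ll Q^{-a_t}$, by \eqref{eq:count} applied to a ball containing $K$. By Lemma \ref{l:cover}, the set $K\cap A_Q(Q^{-t},\bta)$ is covered by
\[
\ll r^{-\delta}Q^{-a_t}=r^{-s_t}
\]
balls of radius $r$. This set is non-empty by \eqref{eq:count}, which forces $s_t\ge0$. For $s>s_t$ we obtain
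\[
\cH^s\big(K\cap W_d(\psi,\bta)\big)\ll\lim_{M\to\infty}\sum_{m\ge M}2^{-m(1+t)(s-s_t)}=0.
\]
Letting $t\uparrow\tau(\psi)$ gives the upper bound in \eqref{eq:dim}.\qed

\section{Proof of Theorem \ref{t:main}: the lower bounds}\label{s:lower}

Let $1/d<\tau<\alpha$, and suppose that $\psi(n)\ge cn^{-\tau}$ for infinitely many $n$. For each such $n\ge2$, monotonicity gives $\psi(q)\ge\psi(n)$ either for all $q\le n$ or for all $q\ge n$. In both cases this holds on a block $Q\le q<2Q$, where $Q>n/4$ is a power of $2$. With $c_0:=4^{-\tau}c$, we thus have an infinite set $\cq$ of powers of $2$ such that $\psi(q)\ge c_0Q^{-\tau}$ whenever $Q\in\cq$ and $Q\le q<2Q$. For $Q\in\cq$, define
\[
E_Q:=A_Q(c_0Q^{-\tau},\bta)\qquad\text{and}\qquad\nu_Q:=Q^{a_\tau}\mu|_{E_Q}.
\]
Then $\limsup_{Q\in\cq}E_Q\subset W_d(\psi,\bta)$, and it remains to check the two conditions of Proposition \ref{p:baire}. We discard finitely many $Q$ whenever convenient. Implied constants do not depend on $Q$ or on the balls and sets being measured.

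Since $1/d<\tau<\alpha$, we may apply \eqref{eq:count} with $\eta=c_0Q^{-\tau}$. It reads
\begin{equation}\label{eq:large}
\nu_Q\big(B(\bx,r)\big)\asymp r^\delta\qquad(\bx\in K,\ Q^{-\beta}\le r\le1).
\end{equation}
This gives condition (i). Indeed, let $V$ be open, let $L\subset V\cap K$ be compact, and put $r=Q^{-\beta}$. For large $Q$ we have $L^{(r)}\subset V$, and then Fubini's theorem yields
\[
r^\delta\mu(L)\ll\int_L\nu_Q\big(B(\bx,r)\big)\dif\mu(\bx)\le\int_V\mu\big(B(\by,r)\big)\dif\nu_Q(\by)\ll r^\delta\nu_Q(V).
\]
Divide by $r^\delta$, let $Q\to\infty$, and take the supremum over $L$.

For condition (ii) we use the following interpolation.

\begin{lemma}\label{l:interpolate}
Let $u\ge0$, $\bx\in K$ and $0<r\le1$. If $\nu_Q(B(\bx,r))\ll Q^ur^\delta$, then $\nu_Q(B(\bx,r))\ll r^{h(u)}$.
\end{lemma}

\begin{proof}
For $r\ge Q^{-\beta}$ this follows from \eqref{eq:large}, as $h(u)\le\delta$. For $r<Q^{-\beta}$, \eqref{eq:large} gives the second bound $\nu_Q(B(\bx,r))\le\nu_Q(B(\bx,Q^{-\beta}))\ll Q^{-\beta\delta}$. With $\lambda=\beta\delta/(\beta\delta+u)$, the two bounds combine to
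\[
\nu_Q\big(B(\bx,r)\big)\ll(Q^ur^\delta)^\lambda(Q^{-\beta\delta})^{1-\lambda}=r^{h(u)}.\qedhere
\]
\end{proof}

\subsection{The general case}
No further arithmetic information is needed here.

\begin{proof}[Proof of \eqref{eq:general} and of the lower bound in \eqref{eq:dim}]
Since $\nu_Q\le Q^{a_\tau}\mu$, Lemma \ref{l:interpolate} applies with $u=a_\tau$ for all $\bx$ and $r$. So (ii) holds with $s=h(a_\tau)\in(0,\delta)$, and Proposition \ref{p:baire} gives \eqref{eq:general}.

If $1/d<\tau(\psi)<t<\alpha$, then $\psi(q)\ge q^{-t}$ infinitely often. Hence \eqref{eq:general} shows that $\hdim(K\cap W_d(\psi,\bta))\ge h(a_t)$. Now let $t\downarrow\tau(\psi)$.
\end{proof}

\subsection{The homogeneous case}
Assume that $\bta=\bzero$ and $s_\tau>d-1$. Put
\[
\ve:=c_0Q^{-1-\tau}\qquad\text{and}\qquad\rho:=\frac{(2Q)^{-1-1/d}}{4\cdot d!}.
\]
Then $Q^{a_\tau}\ve^\delta\asymp\ve^{s_\tau}$, and $\ve\le\rho\le1$ for large $Q$.

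Let $\bx\in K$. Each point of $E_Q\cap B(\bx,\rho)$ is within $\ve$ of a rational point $\bp/q\in B(\bx,2\rho)$ with $1\le q<2Q$. If $\bz_j=\bp_j/q_j$ $(0\le j\le d)$ are any such rational points, then
\[
\det\begin{pmatrix}1&\cdots&1\\ \bz_0&\cdots&\bz_d\end{pmatrix}=\det(\bz_1-\bz_0,\dots,\bz_d-\bz_0).
\]
The left side is an integer multiple of $(q_0\cdots q_d)^{-1}>(2Q)^{-d-1}$. The right side has absolute value at most $d!\,(4\rho)^d\le(2Q)^{-d-1}$. So the determinant vanishes, and all these rational points lie on one affine hyperplane $H$ (a point if $d=1$).

It follows that $E_Q\cap B(\bx,\rho)\subset H^{(\ve)}$. For $r\ge\ve$, the slab $H^{(\ve)}\cap B(\bx,r)$ is covered by $\ll(r/\ve)^{d-1}$ balls of radius $\ve$, each of $\mu$-measure $\ll\ve^\delta$. Therefore
\begin{equation}\label{eq:slab}
\nu_Q\big(B(\bx,r)\big)\ll Q^{a_\tau}\ve^\delta(r/\ve)^{d-1}\qquad(\bx\in K,\ \ve\le r\le\rho).
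\end{equation}

\begin{proof}[Proof of \eqref{eq:homogeneous}]
Let $\bx\in K$. We bound $\nu_Q(B(\bx,r))$ in two ranges of $r$.

\smallskip
\noindent\textbf{Case 1}: $0<r\le\rho$. Use \eqref{eq:slab} if $r\ge\ve$, and the trivial bound $\nu_Q(B(\bx,r))\ll Q^{a_\tau}\ve^\delta(r/\ve)^\delta$ if $r<\ve$. Because $d-1<s_\tau<\delta$, either one gives
\[
\nu_Q\big(B(\bx,r)\big)\ll Q^{a_\tau}\ve^\delta(r/\ve)^{s_\tau}\asymp r^{s_\tau}.
\]

\noindent\textbf{Case 2}: $\rho<r\le1$. By Lemma \ref{l:cover}, $K\cap B(\bx,r)$ is covered by $\ll(r/\rho)^\delta$ balls of radius $\rho$ centred in $K$. Apply \eqref{eq:slab} to each of them. Since $\ve/\rho\asymp Q^{-(\tau-1/d)}$ and $a_\tau=d(\tau-1/d)$, we find
\[
\nu_Q\big(B(\bx,r)\big)\ll Q^{a_\tau}(\ve/\rho)^{\delta+1-d}\,r^\delta\asymp Q^{b_\tau}r^\delta.
\]
Lemma \ref{l:interpolate} now gives $\nu_Q(B(\bx,r))\ll r^{h(b_\tau)}$.

\smallskip
Thus (ii) holds with $s=\min\{h(b_\tau),s_\tau\}\in(0,\delta)$, and Proposition \ref{p:baire} gives \eqref{eq:homogeneous}. Theorem \ref{t:main} is proved.
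\end{proof}

\section{Proof of Corollary \ref{c:main}}\label{s:corollary}

(1) Apply \eqref{eq:dim} to $\psi_\tau$, and note that $h(a_\tau)\to\delta=\hdim K$ as $\tau\downarrow1/d$.

(2) By \eqref{eq:dim}, $s_\tau\ge h(a_\tau)>0=d-1$, so \eqref{eq:homogeneous} applies to $\psi_\tau$. Here $b_\tau=(\tau-1)(1-\delta)$, and the assumption $2(1-\delta)\le\beta$ gives
\[
\delta(1-\delta)(1+\tau)=2\delta(1-\delta)+\delta b_\tau\le\beta\delta+b_\tau.
\]
Hence $\frac{\delta b_\tau}{\beta\delta+b_\tau}\le\frac{\tau-1}{1+\tau}$, that is, $h(b_\tau)\ge s_\tau$. Thus $\cH^{s_\tau}(K\cap W_1(\psi_\tau,0))=\infty$. For $\tau<t<\alpha$, the set $K\cap W_1(\psi_t,0)$ has dimension at most $s_t<s_\tau$, and so is $\cH^{s_\tau}$-null. Removing these sets along a sequence $t\downarrow\tau$ leaves a set of infinite $\cH^{s_\tau}$-measure, all of whose points have the required exponent.\qed

\end{document}
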